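\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\setenumerate[1]{label=(\roman*), font=\normalfont}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\ttP}{\mathtt{P}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
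\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the scaling limit theorem\\ for graphs with a preferential attachment structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sénizergues proved that growing metric spaces glued along a preferential attachment tree converge almost surely after rescaling, in the Gromov--Hausdorff--Prokhorov topology, to an iterative gluing construction. We give a short self-contained proof of this theorem and of its application to the generalised Rémy algorithm. The original argument represents the tree as a weighted recursive tree and imports estimates on that model from a companion paper. Here compactness comes directly from two supermartingale computations. The representation serves only to describe the limit, and is obtained by exchanging the parents of two vertices.
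\end{abstract}

\section{Introduction}

We begin with the model that motivates Sénizergues' paper \cite{S}, and then turn to the general theorem behind it. References to \cite{S} are to the arXiv version of February 2020.

\subsection{Rémy's algorithm with arbitrary graphs}

Let $(G_n)_{n\geq1}$ be finite connected rooted graphs, where $G_n$ has $a_n$ edges and $a_1\geq1$. Put $H_1=G_1$. To obtain $H_{n+1}$, subdivide a uniform edge of $H_n$ and attach $G_{n+1}$ by its root to the new vertex. Throughout the paper we assume that
\begin{equation}\label{eq:H}\tag{H}
\sum_{i=1}^n a_i=cn+O(n^{1-\epsilon})\qquad\text{and}\qquad a_n\leq n^{c'+o(1)},
\end{equation}
for some $c>0$, $\epsilon\in(0,1)$ and $0\leq c'<\beta$, where $\beta:=1/(c+1)$.

\begin{proposition}[{\cite[Proposition 1]{S}}]\label{prop:remy}
Equip the vertex set of $H_n$ with $n^{-\beta}$ times the graph distance and with the uniform probability measure. These spaces converge almost surely, in the Gromov--Hausdorff--Prokhorov (GHP) topology, to the compact measured space $\cH$ described below.
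\end{proposition}

\paragraph{The line-breaking description.}
Let $(\sm_k)_{k\geq1}$ be the random sequence of Lemma~\ref{lem:degrees}, whose law depends only on $(a_k)$. Independently for each $k$, cut $[0,1]$ at $a_k-1$ uniform points and use the pieces as the edges of $G_k$. This gives a metric graph $\cC_k$, taken to be a point if $a_k=0$. Start from $\cH_1=\sm_1\cdot\cC_1$, and form $\cH_{n+1}$ by attaching $\sm_{n+1}\cdot\cC_{n+1}$ at a point of $\cH_n$ sampled from the normalised length measure. Then $\cH$ is the completion of $\bigcup_n\cH_n$, and it carries the weak limit of these measures. This extends Aldous' construction of the Brownian tree \cite{Aldous}.

\subsection{Blocks glued along a growing tree}

The graph $H_n$ consists of subdivided copies of $G_1,\dots,G_n$, arranged along a preferential attachment tree. The main theorem of \cite{S}, stated in its Section~5.1, replaces these copies by arbitrary growing compact spaces, called \emph{blocks}. It is Theorem~\ref{thm:main} below, and our purpose is to give it a simpler proof.

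The difficulty is to show that chains of late blocks are short, uniformly in time. Let $L_k$ bound the rescaled diameter of the $k$-th block at all times, and let $h_k$ be its height in the tree. One computation shows that $\E[L_k^p]=O(k^{-4})$ for a suitable $p$. Another shows that $2^{h_k}=O(k^2)$. Hence $2^{h_k}L_k^p\to0$ almost surely, and the diameters along any chain of late blocks are dominated by a small geometric series.

\subsection{Scope of the proof and relation to previous work}

\paragraph{What is proved.}
We prove the main theorem of \cite{S} in its full generality, including the description of the limit and the existence of its measure. We also prove the continuity theorem of \cite[Section 2]{S} and Proposition~\ref{prop:remy}. No result of \cite{S} or of its companion \cite{S-wrt} is used.

One point in the statement needs care. The moment assumption printed in \cite{S} omits the initial state of the blocks, and some control of that state is indispensable. We use a condition that follows from the moment assumption once the initial state is included in it. Remark~\ref{rem:zero} shows that this condition is also necessary for the conclusion, so no case is lost.

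\paragraph{What is simplified.}
The closest earlier proof is the original one. It takes from \cite{S-wrt} a representation of the tree as a weighted recursive tree, obtained from nested Pólya urns and a product of independent Beta variables. It then uses almost sure asymptotics for those weights and uniform degree estimates in weighted recursive trees, as well as results on the height and on three sequences of measures. These are combined through a dyadic decomposition and a continuity theorem proved in an $\ell^1$-product of Urysohn spaces.

We estimate the preferential attachment tree itself. The Beta variables, the asymptotics of the weights and the degree estimates for weighted recursive trees are then not needed. The height bound reduces to one inequality, the dyadic decomposition to a geometric series, and the ambient space to one correspondence.

\paragraph{Sources of the ideas.}
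The statements, the decomposition into blocks and the truncation to finitely many blocks are due to Sénizergues \cite{S,S-glue}. Special cases of the model were treated earlier in \cite{CDKM,CH-nested,HS,RW}. The individual tools are classical. The degree martingales go back to Móri \cite{Mori}; see \cite{LO} for additive fitnesses. The sum in Lemma~\ref{lem:height} is a weighted Laplace transform of the profile, as in \cite{Katona,S-wrt}. Lemma~\ref{lem:wrt} is a result of \cite{S-wrt}, with precursors in \cite{BBCS,BRO}, and our proof adapts the usual averaging argument for exchangeable sequences. The martingale in Lemma~\ref{lem:measure} is that of Pemantle's urn \cite{Pemantle}, used for the same purpose in \cite{CH-agg,S-wrt}. Bounds on $p$-th powers of diameters, generation by generation, are familiar from self-similar trees \cite{BCR,RemW}. The contribution of this note is the shorter route through these tools.

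\subsection{Organisation of the paper}
Section~\ref{sec:gluing} is deterministic and proves that gluing is continuous. Section~\ref{sec:trees} establishes four facts about the tree. Section~\ref{sec:applications} deduces the main theorem and Proposition~\ref{prop:remy}.

\section{Gluing along the Ulam tree}\label{sec:gluing}

\subsection{Decorations and measures}

\paragraph{The tree.}
Let $\bU=\bigcup_{h\geq0}\N^h$ and $\partial\bU=\N^\N$. Write $|u|$ for the length of a word, $\preceq$ for the prefix order, and $T(u)=\{v\in\bU\cup\partial\bU:u\preceq v\}$. A \emph{finite tree} is a non-empty finite subset of $\bU$ closed under taking prefixes. For probability measures $\nu_n$ on $\bU$ and $\mu$ on $\partial\bU$, we write $\nu_n\to\mu$ if $\nu_n(T(u))\to\mu(T(u))$ for every $u\in\bU$. This is implied by the weak convergence used in \cite{S}, since the sets $T(u)$ are open and closed.

\paragraph{Blocks.}
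A \emph{block} is a compact metric space with a root and a sequence of marked points. Finite lists of marks are completed by repeating the root. Multiplying the distances of $B$ by $\lambda\geq0$ gives the block $\lambda\cdot B$, which is a point if $\lambda=0$.

A \emph{correspondence} between two metric spaces is a subset $R$ of their product that projects onto both. Its distortion $\dis R$ is the supremum of $|d(y,z)-d'(y',z')|$ over $(y,y'),(z,z')\in R$. Blocks are given the infinitely pointed Gromov--Hausdorff topology: $B_n\to B$ if, for each $j$, there are correspondences with distortion tending to $0$ that pair the roots and the first $j$ marks. We use the following standard bound \cite[Proposition 6]{Miermont}. If $R$ is a closed correspondence between two compact spaces with probability measures, and some coupling of the measures gives $R$ mass at least $1-\varepsilon$, then
\begin{equation}\label{eq:ghp}
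d_{\mathrm{GHP}}\leq\max\bigl(\tfrac12\dis R,\ \varepsilon\bigr).
\end{equation}

\paragraph{Gluing.}
A \emph{decoration} $\cD$ is a family of blocks $(\cD(u))_{u\in\bU}$, where $\cD(u)$ has root $\rho_u$ and marks $(x_{ui})_{i\geq1}$. Identify $\rho_{ui}$ with $x_{ui}$ for all $u$ and $i$. The distance from a point of $\cD(u)$ to a point of $\cD(v)$ is the sum, over the blocks on the path from $u$ to $v$, of the distances between the points of entry and exit. The completion of this space is denoted by $\sG(\cD)$.

Let $\bnu=(\nu_u)_{u\in\bU}$ be measures on the blocks, with total mass one. We write $\sG(\cD,\bnu)$ for $\sG(\cD)$ equipped with $\sum_u\nu_u$, and $\nu$ for the probability on $\bU$ that gives $u$ the mass of $\nu_u$. If the diameters are summable along every ray, we put $\iota(i_1i_2\dots)=\lim_h\rho_{i_1\dots i_h}$. This map is measurable, as a pointwise limit of locally constant maps. For a probability $\mu$ on $\partial\bU$, we write $\sG(\cD,\mu)$ for $\sG(\cD)$ equipped with $\iota_*\mu$.

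\subsection{Continuity of the gluing operation}

For a finite tree $\theta$, set
\[
r(\theta,\cD)=\sup_{u\in\bU}\ \sum_{v\preceq u,\ v\notin\theta}\diam\cD(v).
\]
The next statement contains the continuity theorem of \cite{S}, whose hypothesis has the supremum over $n$ inside the sum.

\begin{theorem}\label{thm:gluing}
Suppose that $\cD_n(u)\to\cD_\infty(u)$ for every $u\in\bU$, and that $\inf_\theta\sup_{n}r(\theta,\cD_n)=0$.
\begin{enumerate}
\item The spaces $\sG(\cD_n)$, $n\leq\infty$, are compact, and $\sG(\cD_n)\to\sG(\cD_\infty)$ in the Gromov--Hausdorff topology.
\item If $\cD_n$ carries measures $\bnu_n$ with $\nu_n\to\mu$, then $\sG(\cD_n,\bnu_n)\to\sG(\cD_\infty,\mu)$ in the GHP topology. When $\cD_n=\cD_\infty$ for all $n$, the measures converge weakly on $\sG(\cD_\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, and choose $\theta$ with $r(\theta,\cD_n)\leq\varepsilon$ for all finite $n$. The bound passes to $n=\infty$ because diameters converge. In particular $\iota$ is well defined. Let $K_n\subset\sG(\cD_n)$ be the union of the blocks indexed by $\theta$, which is compact. Let $\partial\theta$ be the set of vertices outside $\theta$ whose parent is in $\theta$. For $v\in\partial\theta$, all blocks indexed by $T(v)$ lie in the closed ball $B_v^n$ of radius $\varepsilon$ about the mark $x_v^n\in K_n$. So every point of $\sG(\cD_n)$ is within $\varepsilon$ of $K_n$. As $\varepsilon$ is arbitrary, the complete space $\sG(\cD_n)$ is compact.

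The sets $T(v)$, $v\in\partial\theta$, are disjoint and cover $\partial\bU$. Choose a finite $F\subset\partial\theta$ with $\sum_{v\in F}\mu(T(v))>1-\varepsilon$; for (i), take $F$ empty. For each $u\in\theta$, take correspondences between $\cD_n(u)$ and $\cD_\infty(u)$, with distortion tending to $0$, that pair the roots and the marks indexed by $\theta\cup F$. Their union is a correspondence between $K_n$ and $K_\infty$. Distances add along paths of blocks, so its distortion is at most the sum of theirs. Enlarge it by letting each coordinate move by at most $\varepsilon$, and take the closure. We obtain a correspondence $R_n$ between $\sG(\cD_n)$ and $\sG(\cD_\infty)$ such that
\[
\dis R_n\leq4\varepsilon+o(1)\qquad\text{and}\qquad B_v^n\times B_v^\infty\subset R_n\quad(v\in F).
\]
This proves (i).

For $v\in F$, the parts of the two measures that come from $T(v)$ have masses $\nu_n(T(v))$ and $\mu(T(v))$, and are carried by $B_v^n$ and $B_v^\infty$. Match the smaller part with an equal mass of the larger one, for each $v\in F$, and couple what remains arbitrarily. The matched mass is $\sum_{v\in F}\min\{\nu_n(T(v)),\mu(T(v))\}$, which exceeds $1-\varepsilon$ for large $n$. Now \eqref{eq:ghp} gives the GHP convergence. If the decorations coincide, matched points are within $2\varepsilon$ of each other, which gives the last assertion.
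\end{proof}

\section{Preferential attachment trees and their limiting weights}\label{sec:trees}

\subsection{Definitions}

From now on $(a_n)$ is any real sequence satisfying \eqref{eq:H}, with $a_1>-1$ and $a_n\geq0$ for $n\geq2$. The \emph{preferential attachment trees} $\ttP_n=\{u_1,\dots,u_n\}\subset\bU$ grow from the root $u_1$. The vertex $u_n$ is added as the next child of $u_{J_n}$, where $J_2=1$. Let $\deg_n(u_k)$ be the number of children of $u_k$ in $\ttP_n$, and let $\cF_n=\sigma(J_2,\dots,J_n)$. For $n\geq2$ and $k\leq n$, the rule is
\begin{equation}\label{eq:rule}
\P(J_{n+1}=k\mid\cF_n)=\frac{Y_k(n)}{S_n},\qquad Y_k(n)=a_k+\deg_n(u_k),\qquad S_n=n-1+\sum_{i\leq n}a_i.
\end{equation}
By \eqref{eq:H} we have $\log(1+1/S_n)=\beta/n+O(n^{-1-\epsilon})$. Hence, for some $\kappa>0$,
\begin{equation}\label{eq:pi}
\pi_n:=\prod_{j=2}^{n-1}\Bigl(1+\frac1{S_j}\Bigr)\sim\kappa n^\beta.
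\end{equation}
In a \emph{weighted recursive tree} with weights $(w_k)$, the $J_n$ are instead independent, with $\P(J_{n+1}=k)=w_k/(w_1+\dots+w_n)$.

\subsection{Degrees and heights}

\begin{lemma}\label{lem:degrees}
Almost surely, the limits $\sm_k=\lim_n n^{-\beta}\deg_n(u_k)$ exist and are finite, and $\sm_1>0$. For each $p\geq1$, the variables $\Delta_k=\sup_{n\geq k}n^{-\beta}\deg_n(u_k)$ satisfy
\[
\|\Delta_k\|_p\leq C_p\,(a_k+2)\,k^{-\beta}\qquad(k\geq1).
\]
\end{lemma}

\begin{proof}
Put $f_p(y)=y(y+1)\cdots(y+p-1)$ for integers $p\geq1$, and $f_{-1}(y)=1/(y-1)$ for $y>1$. In both cases $y\,(f_p(y+1)-f_p(y))=pf_p(y)$. So \eqref{eq:rule} and Bernoulli's inequality give, for $n\geq k\vee2$,
\begin{equation}\label{eq:degree}
\E\bigl[f_p(Y_k(n+1))\mid\cF_n\bigr]=\Bigl(1+\frac p{S_n}\Bigr)f_p(Y_k(n))\leq\Bigl(\frac{\pi_{n+1}}{\pi_n}\Bigr)^pf_p(Y_k(n)).
\end{equation}
With $p=1$, we see that $Y_k(n)/\pi_n$ is a non-negative martingale. By \eqref{eq:pi}, the limit $\sm_k$ exists.

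For an integer $p\geq2$, use $y^p\leq f_p(y)\leq(y+p-1)^p$ and $Y_k(k\vee2)\leq a_k+1$. Then \eqref{eq:degree} and Doob's inequality give
\[
\Bigl\|\sup_{n\geq k\vee2}\frac{Y_k(n)}{\pi_n}\Bigr\|_p\leq2\sup_{n\geq k\vee2}\Bigl\|\frac{Y_k(n)}{\pi_n}\Bigr\|_p\leq\frac{2(a_k+p)}{\pi_{k\vee2}}.
\]
Since $\deg_n(u_k)\leq Y_k(n)+1$, the moment bound follows for these $p$, and hence for all $p\geq1$.

Finally, $u_1$ almost surely receives a second child, because $\sum_n(a_1+1)/S_n=\infty$. So $Y_1(N)>1$ for some $N$. On the event $\{Y_1(N)>1\}$, the case $p=-1$ shows that $\pi_n/(Y_1(n)-1)$, $n\geq N$, is a non-negative supermartingale. It is almost surely bounded, so $\sm_1>0$.
\end{proof}

\begin{lemma}\label{lem:height}
Almost surely, $2^{|u_n|}=O(n^2)$.
\end{lemma}

\begin{proof}
For $n\geq2$, let $Z_n=\sum_{k\leq n}2^{|u_k|}Y_k(n)$. Attaching $u_{n+1}$ to $u_k$ increases this sum by $2^{|u_k|}(1+2a_{n+1})$. As $S_{n+1}=S_n+1+a_{n+1}$,
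\[
\E[Z_{n+1}\mid\cF_n]=\Bigl(1+\frac{1+2a_{n+1}}{S_n}\Bigr)Z_n\leq\Bigl(\frac{S_{n+1}}{S_n}\Bigr)^2Z_n.
\]
The non-negative supermartingale $Z_n/S_n^2$ is almost surely bounded. We conclude from $S_n=O(n)$ and $2^{|u_{n+1}|}\leq2(Z_{n+1}-Z_n)\leq2Z_{n+1}$.
\end{proof}

\subsection{The conditional law and the limiting measure}

Write $\sm=(\sm_k)_{k\geq1}$ and $\sM_n=\sm_1+\dots+\sm_n$.

\begin{lemma}\label{lem:wrt}
Given $\sm$, the sequence $(\ttP_n)$ is a weighted recursive tree with weights $\sm$.
\end{lemma}

\begin{proof}
Multiply the transition probabilities \eqref{eq:rule} along a history $(J_2,\dots,J_N)$. The denominators are deterministic, and the numerators contributed by $u_k$ are its successive weights. So the probability of the history depends only on the degrees at time $N$.

Fix $n$. Let $n+1=t_1<t_2<\cdots$ be the times $t>n$ with $J_t\leq n$; there are infinitely many because $\sm_1>0$. For a fixed $i$, exchange the values of $J_{t_1}$ and $J_{t_i}$. Both are at most $n$, so every parent is still older than its child. The exchange leaves unchanged $J_2,\dots,J_n$, the times $t_1,t_2,\dots$, and all degrees from time $t_i$ onwards. In particular it is an involution that fixes $\sm$. For every $N$, it permutes the histories of length $N$ with $t_i\leq N$ without changing their probabilities. It therefore preserves the law of the whole process.

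Averaging over $i\leq I$, we obtain, for $k\leq n$,
\[
\P(J_{n+1}=k\mid\cF_n,\sm)=\E\Bigl[\frac1I\sum_{i\leq I}\ind{J_{t_i}=k}\Bigm|\cF_n,\sm\Bigr].
\]
The average on the right equals
\[
\frac{\deg_{t_I}(u_k)-\deg_n(u_k)}{\sum_{j\leq n}\bigl(\deg_{t_I}(u_j)-\deg_n(u_j)\bigr)},
\]
which tends to $\sm_k/\sM_n$ as $I\to\infty$. Bounded convergence gives $\P(J_{n+1}=k\mid\cF_n,\sm)=\sm_k/\sM_n$.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $\mu_n=\sM_n^{-1}\sum_{k\leq n}\sm_k\delta_{u_k}$. Almost surely, $\mu_n\to\mu$ for a probability measure $\mu$ on $\partial\bU$.
\end{lemma}

\begin{proof}
Work conditionally on $\sm$. We have $\sM_n\to\infty$. Otherwise Lemma~\ref{lem:wrt} and the law of large numbers would make $\deg_n(u_1)$ grow linearly, whereas $\beta<1$.

For $n\geq k$, the vertex $u_{n+1}$ falls in $T(u_k)$ with probability $\mu_n(T(u_k))$, given $\cF_n$. So $(\mu_n(T(u_k)))_{n\geq k}$ is a bounded martingale, and its limit $q_k$ satisfies $\E[q_k\mid\cF_k]=\sm_k/\sM_k$. Fatou's lemma gives $q_k\geq\sum_{j:J_j=k}q_j$. Equality holds almost surely, because the expectations agree:
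\[
\E\sum_{j:J_j=k}q_j=\sum_{j>k}\frac{\sm_k}{\sM_{j-1}}\,\frac{\sm_j}{\sM_j}=\sm_k\sum_{j>k}\Bigl(\frac1{\sM_{j-1}}-\frac1{\sM_j}\Bigr)=\frac{\sm_k}{\sM_k}.
\]
Give $T(u_k)$ the mass $q_k$, and give $T(u)$ the mass $0$ if $u$ is never created. These masses are consistent and $q_1=1$. Kolmogorov's extension theorem yields $\mu$ on $\N^\N$.
\end{proof}

\section{Application to growing random graphs}\label{sec:applications}

\subsection{The general theorem}

The assumptions of \cite[Section 5.1]{S} are as follows. We are given block-valued processes $(\cA_k(m))_{m\geq0}$, $k\geq1$, independent of each other and of $(\ttP_n)$.
\begin{enumerate}
\item The trees $(\ttP_n)$ are preferential attachment trees whose fitnesses satisfy \eqref{eq:H}.
\item The decoration $\cD^{(n)}$ has the block $\cA_k(\deg_n(u_k))$ at $u_k$ for $k\leq n$, and a point at every other vertex.
\item For some $\gamma>0$ and every $k$, the blocks $m^{-\gamma}\cdot\cA_k(m)$ converge almost surely to a block $\cB_k$.
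\item There are numbers $0\leq c_k\leq k^{s+o(1)}$, with $s<\beta$, such that
\[
\Xi_k:=\sup_{m\geq1}\frac{\diam\cA_k(m)}{(m+c_k)^\gamma}\qquad\text{satisfies}\qquad\sup_k\E[\Xi_k^p]<\infty\quad\text{for all }p>0.
\]
\item The decorations $\cD^{(n)}$ carry measures $\bnu^{(n)}$ such that $\nu^{(n)}\to\mu$ almost surely, where $\mu$ is the measure of Lemma~\ref{lem:measure}.
\end{enumerate}
For the initial states we require that, almost surely,
\begin{equation}\label{eq:zero}
k^{-\beta\gamma}\diam\cA_k(0)\longrightarrow0.
\end{equation}
This is automatic if $m=0$ is included in (iv), and it is necessary in any case; see Remark~\ref{rem:zero}.

Let $\cD$ have the block $\sm_k^\gamma\cdot\cB_k$ at $u_k$ for every $k$, and a point at every other vertex.

\begin{theorem}[{\cite[Section 5.1]{S}}]\label{thm:main}
Almost surely, $\sG(\cD)$ is compact and
\[
\sG\bigl(n^{-\beta\gamma}\cdot\cD^{(n)},\bnu^{(n)}\bigr)\longrightarrow\sG(\cD,\mu)
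\]
in the GHP topology. The limit is the iterative gluing construction with blocks $(\cB_k)$, scaling factors $(\sm_k^\gamma)$ and weights $(\sm_k)$. That is, given $\sm$, the independent blocks $\sm_k^\gamma\cdot\cB_k$ are glued along an independent weighted recursive tree with weights $\sm$, and $\mu$ is the limit of the normalised weights.
\end{theorem}

\begin{proof}
The description of the limit follows from Lemmas~\ref{lem:wrt} and~\ref{lem:measure}, since the $\cB_k$ are independent of each other and of the trees. It remains to check the two hypotheses of Theorem~\ref{thm:gluing}.

If $\deg_n(u_k)\to\infty$, then $n^{-\beta\gamma}\cdot\cD^{(n)}(u_k)\to\sm_k^\gamma\cdot\cB_k$ by (iii) and Lemma~\ref{lem:degrees}. Otherwise $\cD^{(n)}(u_k)$ is eventually constant and $\sm_k=0$, so the same convergence holds. Thus every block converges.

At every time $n$ at which $u_k$ has a child, its rescaled block has diameter at most
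\[
L_k:=\Xi_k\bigl(\Delta_k+(1+c_k)k^{-\beta}\bigr)^\gamma.
\]
Fix $0<\delta<\beta-\max(c',s)$ and put $p=4/(\gamma\delta)$. By Lemma~\ref{lem:degrees}, the expression in parentheses is $O(k^{-\delta})$ in every $L^q$. So (iv) and the Cauchy--Schwarz inequality give $\E[L_k^p]=O(k^{-4})$. Hence $\sum_kk^2L_k^p<\infty$ almost surely, and Lemma~\ref{lem:height} yields
\[
\eta_N:=\sup_{k>N}2^{|u_k|/p}L_k\longrightarrow0.
\]
An ancestral line contains at most one vertex of each height, and at most one childless vertex of $\ttP_n$. Therefore
\[
\sup_n r\bigl(\ttP_N,n^{-\beta\gamma}\cdot\cD^{(n)}\bigr)\leq\eta_N\sum_{h\geq0}2^{-h/p}+\sup_{k>N}k^{-\beta\gamma}\diam\cA_k(0),
\]
which tends to $0$ as $N\to\infty$. Theorem~\ref{thm:gluing} and (v) complete the proof.
\end{proof}

No measurable choice of representatives is needed here. By Theorem~\ref{thm:gluing}, $\sG(\cD,\mu)$ is the limit of the gluings of its first $n$ blocks, with mass $\sm_k/\sM_n$ at the root of the $k$-th. For each history these depend continuously on finitely many blocks and weights, so the limit is a random variable.

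\begin{remark}[The initial states]\label{rem:zero}
If $m=0$ is included in the supremum in (iv), or if $\diam\cA_k(0)\leq\diam\cA_k(1)$ for all $k$, then $k^{-\beta\gamma}\diam\cA_k(0)\leq L_k\to0$, so \eqref{eq:zero} holds. Taken literally, however, (i)--(v) allow $\cA_k(0)$ to be a segment of length $2^k$. We show that under (i)--(v) the convergence almost surely fails when \eqref{eq:zero} fails.

Let $\cX_n=\sG(n^{-\beta\gamma}\cdot\cD^{(n)})$, and let $\cX_n'\subset\cX_n$ be obtained by replacing every $\cA_k(0)$ by a point. The proof above shows that $\cX_n'$ converges to the compact space $\cX=\sG(\cD)$ in the Gromov--Hausdorff topology. Suppose that \eqref{eq:zero} fails. For some $\varepsilon>0$ and infinitely many $n$, the block at $u_n$ then contains a point of $\cX_n$ at distance at least $\varepsilon$ from $\cX_n'$. Take a largest subset of $\cX$ with mutual distances at least $\varepsilon$, approximate it in $\cX_n'$, and add that point. If $\cX_n\to\cX$, transferring these points to $\cX$ and passing to a subsequence produces a larger such subset, a contradiction.
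\end{remark}

\subsection{The generalised Rémy algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:remy}]
\emph{Decomposition.} Let $\cA_k(m)$ be the vertex set of $G_k$ after $m$ successive subdivisions of a uniform edge, with the graph distance and with the new vertices marked in order of creation. If $a_k=0$, let it be a point. Take these processes independent of each other and of $(\ttP_n)$. The block $\cD^{(n)}(u_k)$ has $Y_k(n)$ edges, so under \eqref{eq:rule} all edges are equally likely to be subdivided next. Hence $(\sG(\cD^{(n)}))_n$ is a realisation of $(H_n)_n$. Since $\diam\cA_k(m)\leq m+a_k$ for all $m\geq0$, conditions (iv) and \eqref{eq:zero} hold with $\gamma=1$ and $c_k=a_k$.

\emph{Convergence of the blocks.} Let $a_k\geq1$. We use the classical realisation of Pólya's urn by uniform variables. Build $\cC_k$ from $a_k-1$ uniform cuts of $[0,1]$, and mark it with further independent uniform points $U_1,U_2,\dots$ of $[0,1]$. Given the relative order of the cuts and $U_1,\dots,U_m$, the point $U_{m+1}$ is equally likely to fall in each of the $a_k+m$ gaps. We may thus take $\cA_k(m)$ to be $G_k$ subdivided at $U_1,\dots,U_m$.

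By the Glivenko--Cantelli theorem, the number of gaps in an interval, divided by $m$, converges to its length, uniformly over intervals. A simple path in $\cC_k$ consists of at most $a_k+1$ intervals. So the inclusion of $m^{-1}\cdot\cA_k(m)$ in $\cC_k$ has distortion $o(1)$ and an $o(1)$-dense image. It preserves the root and the first $m$ marks. This proves (iii) with $\cB_k=\cC_k$.

\emph{The measures.} Let $b_j$ be the number of vertices of $G_j$. Step $j$ creates exactly $b_j$ vertices, and we assign their mass to the block at $u_j$. The uniform measure on $H_n$ then corresponds to
\[
\nu^{(n)}=\frac1{V_n}\sum_{j\leq n}b_j\delta_{u_j},\qquad V_n=b_1+\dots+b_n\geq n.
\]
Connectedness gives $b_j\leq a_j+1\leq Cj^\beta\leq CV_j^\beta$. So $\sum_j(b_j/V_j)^2\leq C\sum_jb_jV_j^{\beta-2}<\infty$, by comparison with an integral. Fix $k$. Given $\sm$, the variables $\xi_j=\ind{u_j\in T(u_k)}-\mu_{j-1}(T(u_k))$, $j>k$, are martingale differences bounded by $1$. Hence $\sum_jb_j\xi_j/V_j$ converges almost surely, and Kronecker's lemma gives
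\[
\nu^{(n)}(T(u_k))=\frac1{V_n}\sum_{k<j\leq n}b_j\,\mu_{j-1}(T(u_k))+o(1)\longrightarrow\mu(T(u_k)).
\]
This proves (v), and Theorem~\ref{thm:main} applies.

\emph{The limit.} Given $\sm$, the $k$-th block of $\cD$ has total length $\sm_k$. The $(n+1)$-st block is attached to it with probability $\sm_k/\sM_n$, at its first unused mark, which is a fresh uniform point. This is the line-breaking rule of the introduction. The normalised length measure of $\cH_n$ induces $\mu_n$ on $\bU$, so it converges weakly to $\iota_*\mu$ by the last assertion of Theorem~\ref{thm:gluing}.
\end{proof}

\begin{remark}
In \cite{S} the sequence $(\sM_n)$ is also described as a Markov chain. To see this, fix $n\geq2$ and generate the trees from two independent sources. The first is the history after time $n$ in which $u_1,\dots,u_n$ are merged into one vertex, of deterministic initial weight $S_n$. The second is $\ttP_n$ together with the Pólya urn $(J_{t_i})_{i\geq1}$ that shares out the children of this vertex. The first determines $(\sM_j)_{j\geq n}$ and the second determines $(\sM_j/\sM_n)_{j\leq n}$, which gives the Markov property.
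\end{remark}

The other examples in \cite{S} (Marchal's algorithm, the $\alpha$-$\gamma$ model and looptrees) follow from Theorem~\ref{thm:main} by the model-specific verifications given there, which we do not revisit. In each of them $\cA_k(0)$ is the same for all $k\geq2$, so \eqref{eq:zero} holds.

\end{document}
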